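\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{The third moment of density fluctuations in a quantum gas:\\
thermodynamic relations at finite resolution with rigorous error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The third moment of the atom number in a pixel is usually related to the
equation of state by assuming density correlations of zero range. We prove two
relations that do without this assumption. The first holds for interacting
bosons or fermions in any trap and dimension, at any nonzero temperature. It
gives the third moment as a static susceptibility plus a universal quantum
term, with an explicit error bound, and it extends to all higher moments. The
second, for a gas that is homogeneous along a line, gives the third moment from
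the equation of state and the pair correlation. Its error is of sixth order in
the ratio of correlation length to resolution, instead of second order, and is
bounded by the true three-body correlation with an optimal constant. Within
quantum hydrodynamics we also obtain in closed form the crossover to zero
temperature.
\end{abstract}

\maketitle

Connected correlations of more than two particles show how far a many-body
state is from being Gaussian, and they can now be measured in many cold-atom
systems~\cite{Chalopin}. The noise in an \textit{in situ} image is one of the
simplest ways to reach them. The variance of the atom number in a pixel gives
the compressibility~\cite{Esteve}, and Armijo, Jacqmin, Kheruntsyan and
Bouchoule~\cite{Armijo} went on to measure the third moment in a
quasi-one-dimensional (quasi-1D) Bose gas. They interpreted it through
\begin{equation}
\av{\delta N^3}\simeq(k_BT)^2\,\frac{\partial^2n}{\partial\mu^2}\int dz\,F(z)^3,
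\label{eq.old}
\end{equation}
where $n(\mu,T)$ is the equation of state (EoS) and $F(z)$ is the signal that
an atom at $z$ contributes to the pixel. This relation treats the pixel as a
grand-canonical system and the correlations as having zero range. It comes with
no error bound. It also omits quantum fluctuations, which arise because the
atom number in a pixel does not commute with the Hamiltonian.

For the variance, these quantum fluctuations are well understood. They have
been calculated~\cite{Klawunn} and observed~\cite{Armijo12}, and the difference
between variance and susceptibility~\cite{Frerot} obeys the inequalities of
Harris and of Falk and Bruch, together with their
refinements~\cite{Harris,Itoi}. All of these inequalities concern two-point
functions. Higher moments of the 1D Bose gas are known for very long
intervals~\cite{long}, for very short ones~\cite{BPC}, and at weak coupling from
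the classical field approximation~\cite{AG} and its perturbative quantum
corrections~\cite{BAG}. Recent work also covers asymptotic expansions of
cumulants in large regions~\cite{Berthiere} and three-point correlations of
Fermi liquids at zero temperature~\cite{TamKane}. We know of no earlier bound,
valid at arbitrary coupling and finite resolution, on the difference between
the third moment and its thermodynamic value.

In this paper we prove two such bounds. Equation~(\ref{eq.main}) relates the
third moment to a static response, with no assumption on the correlation
length, the trap or the interaction strength, and Eq.~(\ref{eq.all}) does the
same for every higher moment. Equations~(\ref{eq.six}) and (\ref{eq.rho})
relate it to the EoS of a homogeneous 1D gas and gain four orders of accuracy
over Eq.~(\ref{eq.old}). We complement these theorems with a low-temperature
formula, Eq.~(\ref{eq.cross}), which is a leading-order result of effective
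field theory and is not claimed to be rigorous. The proofs are completed in the
Appendices.

We consider bosons or fermions of mass $m$ in $d$ dimensions, with Hamiltonian
$H=\sum_i\mathbf p_i^2/2m+V$. The potential $V$ contains the trap and the
interactions. It may depend on positions and spins, and may include hard cores
or 1D contact interactions. We require that $H$ be defined, at each total atom
number $N_{\rm tot}$, by a closed quadratic form that is bounded below and whose
domain is stable under multiplication by bounded symmetric Lipschitz functions
of the positions. The state is $e^{-K}/\mathcal Z$ with
$K=(H-\mu N_{\rm tot})/k_BT$. Either $N_{\rm tot}$ is fixed, or
$\av{e^{tN_{\rm tot}}}$ is finite for some $t>0$.

As in Ref.~\cite{Armijo}, imaging is described by a window $F$, which is the
pixel convolved with the impulse response. We allow any real, bounded Lipschitz
function. The measured atom number and the operator that enters its $f$-sum
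rule are
\begin{equation}
N=\sum_iF(\mathbf r_i),\qquad
B=\Lambda^2\sum_i|\nabla F(\mathbf r_i)|^2,\qquad
\Lambda^2=\frac{\hbar^2}{mk_BT}.
\end{equation}
Thus $B$ counts the atoms on the blurred edges of the pixel. We write
$\delta N=N-\av N$, and let $\sigma$ and $b$ be any positive numbers such that
\begin{equation}
\av{e^{|\delta N|/\sigma}}\le e,\qquad \av{e^{B/b}}\le e .
\label{eq.scales}
\end{equation}
For nearly Gaussian fluctuations $\sigma$ can be taken close to the standard
deviation of $N$. Jensen's inequality gives $b\ge\av B$, and $b$ can be taken
close to $\av B$ when $B$ fluctuates little.

The thermodynamic counterparts of the moments $\av{\delta N^k}$ are
\begin{equation}
M_k=\frac1{\mathcal Z}\,\frac{\partial^k}{\partial\lambda^k}
\Tr e^{-K+\lambda\delta N}\Big|_{\lambda=0}.
\end{equation}
They describe the equilibrium response to an added potential $-\epsilon F$:
\begin{equation}
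M_2=k_BT\,\frac{\partial\av N}{\partial\epsilon},\qquad
M_3=(k_BT)^2\,\frac{\partial^2\av N}{\partial\epsilon^2}.
\end{equation}
Only mean density profiles are needed to measure them. If the local density
approximation applies to this potential, $M_3$ is the right-hand side of
Eq.~(\ref{eq.old}), but we do not assume that it does.

For real functions $u,v$ of the positions, we use the quantum
covariance~\cite{Frerot}
$Q(u,v)=\av{uv}-\int_0^1d\tau\av{e^{\tau K}ue^{-\tau K}v}$ and define
\begin{equation}
r_j=\av{\delta N^{2j-2}B}-\frac{12}{j^2}\,Q(\delta N^j,\delta N^j),
\qquad 0\le r_j\le\av{\delta N^{2j-2}B}.
\label{eq.r}
\end{equation}
The two inequalities are the known two-point bounds~\cite{Harris,Itoi}. In
particular, $r_1=\av B-12(\av{\delta N^2}-M_2)$ measures how far the quantum
part of the variance is from its largest possible value $\av B/12$.

Our first result, proved in Appendix A, is that every such gas satisfies
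\begin{equation}
\boxed{\;\Big|\av{\delta N^3}-(k_BT)^2\frac{\partial^2\av N}{\partial\epsilon^2}
-\frac14\av{\delta N\,B}\Big|
\le\frac14\sqrt{r_1}\,\big(\sqrt{r_2}+b\big).\;}
\label{eq.main}
\end{equation}
The quantum term is one quarter of the covariance of $N$ and $B$. The error
vanishes with $r_1$, so that a property of the variance controls the third
moment. From Eq.~(\ref{eq.r}) and the Cauchy--Schwarz inequality we also get a
bound that contains only equal-time averages,
\begin{equation}
\big|\av{\delta N^3}-M_3\big|\le
\tfrac12\sqrt{\av B\av{\delta N^2B}}+\tfrac14\,b\sqrt{\av B}.
\label{eq.simple}
\end{equation}
For every $k\ge3$ the corresponding statement is
\begin{equation}
\Big|\av{\delta N^k}-M_k-\frac{k(k-1)}{24}\av{\delta N^{k-2}B}\Big|
\le\frac{k(k-1)}{24}\sqrt{r_1r_{k-1}}
+k!\sum_{j=3}^k(j-2)(2\sigma)^{k-j}\Big(\frac{\sqrt b}{2}\Big)^{j}.
\label{eq.all}
\end{equation}
The quantum term has the form familiar from semiclassical theory, where each
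position is smeared with variance $\Lambda^2/12$~\cite{Wigner}. What is new is
that it holds, with a bounded error, for degenerate and strongly interacting
gases of either statistics.

These bounds identify the small parameter of the thermodynamic description.
Equation~(\ref{eq.scales}) implies $\av{|\delta N|^p}\le e\,p!\,\sigma^p$ and
$\av{B^2}\le2eb^2$. For $b\le\sigma^2$, Eq.~(\ref{eq.all}) therefore gives
\begin{equation}
|\av{\delta N^k}-M_k|\le c_k\,b\,\sigma^{k-2},
\label{eq.ck}
\end{equation}
with $c_k$ depending only on $k$. In units of $\sigma$, every moment is thus
thermodynamic up to order $b/\sigma^2$. This remains true in a small trap or at
a critical point, where the correlation length may exceed the pixel size.

Consider next a window of fixed shape and growing size $\ell$, in a gas with
normal fluctuations, by which we mean $\sigma=O(\ell^{d/2})$ and
$b=O(\ell^{d-2})$. Cumulants are polynomials in the moments, so the $k$th
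cumulant differs from its thermodynamic value by $O(\ell^{kd/2-2})$. This is
small compared with the volume $\ell^d$ whenever $(k-2)d<4$. The condition
covers the third cumulant for $d\le3$, and the fourth and fifth for $d=1$.

We now turn to specific systems. For the homogeneous Lieb--Liniger gas on a ring
and a smooth window, Appendix B shows that
\begin{equation}
r_1\le\frac{\Lambda^4P}{20\,k_BT}\int dz\,F''^2
+\frac{\Lambda^6n}{240}\int dz\,F'''^2
\label{eq.LL}
\end{equation}
at every temperature and repulsive coupling. Here $P$ is the pressure, given for
a long ring by Yang--Yang thermodynamics~\cite{Yang}. Hence $r_1=O(\ell^{-3})$.
Normal fluctuations give $r_2=O(1)$, and the error in Eq.~(\ref{eq.main}) is
then $O(\ell^{-3/2})$. This is smaller than the quantum term, which for
short-range correlations is of order $\ell^{-1}$:
\begin{equation}
\frac14\av{\delta N\,B}\simeq
\frac{\hbar^2}{4m}\frac{\partial n}{\partial\mu}\int dz\,FF'^2 .
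\label{eq.local}
\end{equation}

Equation~(\ref{eq.simple}) applies directly to the three-dimensional
Hamiltonian of an elongated cloud. For an estimate we take the parameters of
Ref.~\cite{Armijo}: $^{87}$Rb at $96$~nK, pixels of size $\Delta=4.5~\mu$m and a
Gaussian blur of rms width $2~\mu$m. Then $\Lambda^2=0.058~\mu{\rm m}^2$ and
$\int F'^2=0.20~\mu{\rm m}^{-1}$, so that $\av B=0.26$ at $\av N=100$. We neglect
the fluctuations of $B$, which is a sum over many atoms. For an rms fluctuation
of ten atoms the right-hand side of Eq.~(\ref{eq.simple}) is then about $1.3$,
whereas shot noise alone would give a third moment of $31$. The third moment
measured in that experiment is therefore a static response to good accuracy.

At lower temperature the thermal phonon length $\hbar v/k_BT$, where $v$ is the
sound velocity, reaches the size of the window. Then $b/\sigma^2$ is no longer
small and Eq.~(\ref{eq.old}) fails. The EoS nevertheless still determines the
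third moment of a single-component, Galilean-invariant 1D liquid. Write
\begin{equation}
\av{\delta N^3}=\int\frac{dq_1dq_2}{(2\pi)^2}\,
S_3(q_1,q_2,q_3)\,\hat F(q_1)\hat F(q_2)\hat F(q_3),\qquad q_3=-q_1-q_2,
\end{equation}
with $\hat F$ the Fourier transform of $F$. Let $n_1=\partial n/\partial\mu$ and
$n_2=\partial^2n/\partial\mu^2$ be taken at $T=0$, so that $v^2=n/mn_1$, and set
$x_i=\hbar vq_i/2k_BT$. For $k_BT\ll mv^2$ and $|q_i|\ll\min(n,mv/\hbar)$,
quantum hydrodynamics gives at leading order (Appendix B)
\begin{equation}
S_3=(k_BT)^2\Big[n_2+\frac14\Big(n_2+\frac{n_1^2}{n}\Big)
\sum_{i=1}^3\Big(\frac{\sinh2x_i}{2x_i}-1\Big)\Big]
\prod_{i=1}^3\frac{x_i}{\sinh x_i}.
\label{eq.cross}
\end{equation}
Earlier collective-variable calculations of $S_3$~\cite{Vakarchuk} expand
around the Bogoliubov theory; here the coupling is arbitrary.

For small $x_i$, Eq.~(\ref{eq.cross}) becomes
$(k_BT)^2n_2+\hbar^2n_1\sum_iq_i^2/24m$. The first term is Eq.~(\ref{eq.old}).
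The second reproduces Eq.~(\ref{eq.local}), which checks the coefficient $1/4$
independently. In the opposite limit,
\begin{equation}
S_3\big|_{T=0}=\frac{|q_1q_2|}{8\pi^2}\,\frac{dK_L^2}{dn},
\end{equation}
where $K_L=\pi\hbar vn_1$ is the Luttinger parameter and $q_3$ is the wave
number of largest modulus. This vanishes for impenetrable bosons. A 1D
quasi-condensate has $n_2=0$ at mean-field level, so Eq.~(\ref{eq.old}) predicts
no skewness. Equation~(\ref{eq.cross}) gives instead $S_3>0$, and hence a
positive skewness of quantum origin for a Gaussian window.

Finally, we determine how true three-body correlations affect
Eq.~(\ref{eq.old}). Consider a grand-canonical gas on a ring of length $L$,
invariant under translations and reflection of $z$. Transverse coordinates, if
present, are integrated out. Let $g^{(2)}$ and $g^{(3)}$ be the normalized two-
and three-body distributions along $z$. Following Ref.~\cite{Armijo}, the true
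three-body correlation is
\begin{equation}
h(z_1,z_2,z_3)=g^{(3)}(z_1,z_2,z_3)-\sum_{i<j}g^{(2)}(z_i,z_j)+2 .
\end{equation}
Our second result is that, for every twice continuously differentiable window
and with $F_i=F(z_i)$,
\begin{equation}
\boxed{\;\av{\delta N^3}=(k_BT)^2\frac{\partial^2n}{\partial\mu^2}\int dz\,F^3
-\frac34k_BT\frac{\partial}{\partial\mu}\iint dz_1dz_2\,
n^2[g^{(2)}-1](F_1-F_2)^2(F_1+F_2)+\rho,\;}
\label{eq.six}
\end{equation}
where
\begin{equation}
|\rho|\le\frac{n^3}{48}\int dz\,|F''|^3
\iint_{-L/2}^{L/2}dy\,dy'\,|h(0,y,y')|\;y^2y'^2(y-y')^2 .
\label{eq.rho}
\end{equation}
The constant $1/48$ cannot be lowered.

To derive Eq.~(\ref{eq.six}), we integrate the polynomial identity
\begin{equation}
F_1F_2F_3=\frac14\sum_{i\ne j}F_i^2F_j-\frac16\sum_iF_i^3+\frac{\Pi}{12},
\qquad \Pi=\prod_{i=1}^3(3F_i-F_1-F_2-F_3),
\label{eq.poly}
\end{equation}
against $c=\av{\delta n(z_1)\delta n(z_2)\delta n(z_3)}$. Integrating $c$ freely
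over one argument inserts $\delta N_{\rm tot}$. Since $N_{\rm tot}$ is conserved,
this acts on cumulants exactly as $k_BT\partial_\mu$. The first two sums
therefore give
\[
\tfrac32k_BT\,\partial_\mu\iint F_1^2F_2\av{\delta n(z_1)\delta n(z_2)}
-\tfrac12(k_BT)^2\,\partial_\mu^2n\int F^3 .
\]
By symmetry, $F_1^2F_2$ can be replaced by
$\frac12[F_1^3+F_2^3-(F_1-F_2)^2(F_1+F_2)]$. The cubes contribute
$k_BT\partial_\mu n\int F^3$ to the double integral, and the shot noise drops out
of the rest. This proves Eq.~(\ref{eq.six}) with
$\rho=\frac1{12}\iiint c\,\Pi$. The bound (\ref{eq.rho}) is proved in Appendix C.

Suppose that correlations decay over a length $l_c$. The three terms of
Eq.~(\ref{eq.six}) then scale as $\ell$, $\ell^{-1}$ and $\ell^{-5}$. The first
is Eq.~(\ref{eq.old}), whose relative error is thus of order $(l_c/\ell)^2$. The
second contains thermal as well as quantum effects of finite range, and keeping
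it lowers the relative error to $(l_c/\ell)^6$. This also limits what a blurred
image can reveal: any feature of $h$ that is not already fixed by the
$\mu$-dependence of the density and of the pair correlation enters the third
moment only at sixth order.

In summary, the third and higher moments of the atom number in a pixel equal
static susceptibilities up to a universal quantum term and an explicitly
bounded remainder, whatever the correlation length. In a homogeneous 1D gas,
the EoS and the pair correlation fix the third moment up to sixth order in
$l_c/\ell$. These relations give a controlled theoretical error to tests of an
EoS based on non-Gaussian noise. Colder samples or finer imaging should reach
the regime of Eq.~(\ref{eq.cross}), where the same measurement gives the density
dependence of the Luttinger parameter.

\appendix
\section*{Appendix A: Proof of the bounds on the third and higher moments}

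We write $A=\delta N$ and interpolate between the measured and thermodynamic
generating functions with
\begin{equation}
G(\lambda,\eta)=\frac1{\mathcal Z}\Tr\big[e^{\eta A}e^{-K+(\lambda-\eta)A}\big]
=\sum_{i,j\ge0}g_{ij}\frac{\lambda^i\eta^j}{i!\,j!}.
\end{equation}
We first show that, for complex $\lambda$ and $\eta$,
\begin{equation}
|G(\lambda,\eta)|\le\int_{-1/2}^{1/2}ds\,\av{e^{W_s}},\qquad
W_s=({\rm Re}\,\lambda)A+\tfrac12s^2({\rm Re}\,\eta)^2B .
\label{eq.dom}
\end{equation}
This plays the role of Gaussian domination~\cite{DLS}. The proof combines the
exponential conjugation of Combes and Thomas~\cite{CT} with a standard estimate
on the evolution of volumes~\cite{Temam}. It needs no positive path measure, and
so it applies to fermions.

Fix $N_{\rm tot}$, so that $A$ and $B$ are bounded. For $|s|\le1/2$ let
\[
U(s)=e^{s\eta A}\,e^{(s+1/2)[-K+(\lambda-\eta)A]}\,e^{\eta A/2}.
\]
Then $U(-1/2)=1$, and $\Tr U(1/2)$ is the contribution of this sector to
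$\mathcal ZG$. For $s>-1/2$ the middle factor maps into the domain of $K$, and
$\partial_sU=-K_sU$ with $K_s=e^{s\eta A}Ke^{-s\eta A}-\lambda A$. The conjugation
leaves $V$ unchanged. For the kinetic energy we use, with $t$ real and $\nabla$
the gradient in configuration space,
\[
{\rm Re}\,\big[\nabla(e^{tA}\phi)^*\cdot\nabla(e^{-tA}\phi)\big]
=|\nabla\phi|^2-t^2|\nabla A|^2|\phi|^2 .
\]
Since $B=\Lambda^2|\nabla A|^2$, we obtain in the sense of forms
\begin{equation}
{\rm Re}\av{\psi|K_s|\psi}=\av{\phi|K-W_s|\phi},\qquad
\phi=e^{-is({\rm Im}\,\eta)A}\psi .
\label{eq.re}
\end{equation}

Let $E_1(s)\le E_2(s)\le\dots$ be the eigenvalues of $K-W_s$. Take $p$
orthonormal vectors. Let $\Gamma(s)$ be the Gram determinant of their images
under $U(s)$, and let $e_1,\dots,e_p$ be an orthonormal basis of the span of
these images. Jacobi's formula, Eq.~(\ref{eq.re}) and the variational principle
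give
\[
\partial_s\ln\Gamma=-2\sum_{j\le p}{\rm Re}\av{e_j|K_s|e_j}
\le-2\sum_{j\le p}E_j(s).
\]
Hence, for every $p$, the product of the $p$ largest singular values of $U(1/2)$
is at most $\prod_{j\le p}\exp[-\int E_j(s)ds]$. For decreasing positive
sequences, inequalities between all partial products imply the same
inequalities between partial sums~\cite{Simon}. Therefore
\[
|\Tr U(\tfrac12)|\le\sum_je^{-\int E_j(s)ds}
\le\int ds\,\Tr e^{-K+W_s}\le\int ds\,\Tr\big(e^{-K}e^{W_s}\big).
\]
The second step is Jensen's inequality and the third is the Golden--Thompson
inequality~\cite{Simon}. Summing over $N_{\rm tot}$ proves Eq.~(\ref{eq.dom}). The
trace in each sector is an entire function of $\lambda$ and $\eta$. On the discs
used below, Eq.~(\ref{eq.scales}) makes the sum over sectors converge uniformly,
so $G$ is analytic there.

Next we relate the coefficients $g_{ij}$ to the moments. By definition
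$g_{k0}=M_k$. Cyclicity of the trace gives $\partial_\eta G(\lambda,0)=0$, so
$g_{i1}=0$. At $\eta=\lambda$ we have $G=\av{e^{\lambda A}}$, and Duhamel's
formula gives $\partial_\eta G=Q(A,e^{\lambda A})$. Comparing powers of $\lambda$,
\[
\av{A^k}=\sum_{j=0}^k\binom kj g_{k-j,j},\qquad
k\,Q(A,A^{k-1})=\sum_{j=0}^kj\binom kj g_{k-j,j}.
\]
In particular $g_{02}=Q(A,A)$. Subtracting half of the second relation from the
first removes the term $j=2$:
\begin{equation}
\av{A^k}=M_k+\frac k2\,Q(A,A^{k-1})
-\frac12\sum_{j=3}^k(j-2)\binom kj g_{k-j,j}.
\label{eq.id}
\end{equation}

The term in $Q$ is a two-point function, which we treat by the usual spectral
method~\cite{Harris,Itoi}. Let $p_\alpha$ be the thermal weights of the
eigenstates of $K$, and let $\omega=\ln(p_\alpha/p_\gamma)$. The $f$-sum rule and
the definition of $Q$ read
\begin{align}
\mathcal E(u,u)\equiv\Lambda^2\av{|\nabla u|^2}
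&=\sum_{\alpha\gamma}|u_{\alpha\gamma}|^2(p_\alpha-p_\gamma)\,\omega,\nonumber\\
Q(u,u)&=\sum_{\alpha\gamma}|u_{\alpha\gamma}|^2(p_\alpha-p_\gamma)\,
\omega\,\varphi(\omega),
\label{eq.spec}
\end{align}
where
\[
\varphi(\omega)=\frac{(\omega/2)\coth(\omega/2)-1}{\omega^2}
=\sum_{l\ge1}\frac{2}{\omega^2+4\pi^2l^2}.
\]
All terms in Eq.~(\ref{eq.spec}) are nonnegative, and the series for $\varphi$
shows that $0\le1-12\varphi\le\min(1,\omega^2/60)$. The symmetric bilinear form
$R=\mathcal E-12Q$ thus obeys $0\le R\le\mathcal E$. Since $R(A^j,A^j)=j^2r_j$,
this proves the inequalities in Eq.~(\ref{eq.r}). Moreover
$\mathcal E(A,A^{k-1})=(k-1)\av{A^{k-2}B}$, so the Cauchy--Schwarz inequality for
$R$ gives
\begin{equation}
\Big|\frac k2\,Q(A,A^{k-1})-\frac{k(k-1)}{24}\av{A^{k-2}B}\Big|
\le\frac{k(k-1)}{24}\sqrt{r_1r_{k-1}}.
\label{eq.cs}
\end{equation}

It remains to bound the last sum in Eq.~(\ref{eq.id}). For
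$|\lambda|\le1/(2\sigma)$ and $|\eta|\le2/\sqrt b$, the Cauchy--Schwarz and Jensen
inequalities give
\[
\av{e^{W_s}}\le\av{e^{|A|/\sigma}}^{1/2}\av{e^{4s^2B/b}}^{1/2}\le e^{1/2+2s^2}.
\]
The integral over $s$ is less than $2$, so Cauchy's estimate yields
$|g_{ij}|\le2\,i!\,j!\,(2\sigma)^i(\sqrt b/2)^j$. With Eqs.~(\ref{eq.id}) and
(\ref{eq.cs}), this proves Eq.~(\ref{eq.all}).

For $k=3$ the last term of Eq.~(\ref{eq.id}) is $-g_{03}/2$, and a better bound
is available. Let
\[
f(t)=G\big(0,t\sqrt{8/b}\big)=1+f_2t^2+f_3t^3+\dots,\qquad
f_2=\frac{\av B-r_1}{3b}.
\]
The coefficients are real. For complex $|t|\le1$, Eq.~(\ref{eq.dom}) gives
$|f|\le\int_0^1e^{u^2}du<3/2$. By Parseval's identity
$\sum_{j\ge2}f_j^2\le5/4$, and so
$|\sum_{j\ge4}f_jt^j|\le\sqrt{5/3}\,|t|^4$ for $|t|\le1/2$.

For real $t$ we insert into Eq.~(\ref{eq.dom}) the inequality
$e^{wy}\le1+wy+w^2(e^y-1)$, valid for $0\le w\le1$ and $y\ge0$. Taking
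$w=4s^2t^2$ and $y=B/b$, we find
\[
f(t)\le1+\frac{\av B}{3b}\,t^2+\frac{e-1}{5}\,t^4 .
\]
Using both signs of $t$ and $\sqrt{5/3}+(e-1)/5<2$, we conclude that
\[
|f_3|\le\frac{r_1}{3bt}+2t\qquad(0<t\le1/2).
\]
Because $r_1\le\av B\le b$, we may choose $t=\sqrt{r_1/6b}$, or let $t\to0$ if
$r_1=0$. This gives $|f_3|\le\sqrt{8r_1/3b}$, that is,
\[
\tfrac12|g_{03}|=3|f_3|\,(b/8)^{3/2}\le\tfrac{\sqrt3}{8}\,b\sqrt{r_1}
\le\tfrac14\,b\sqrt{r_1}.
\]
Together with Eqs.~(\ref{eq.id}) and (\ref{eq.cs}), this proves
Eq.~(\ref{eq.main}).

\section*{Appendix B: Sum rule and low-temperature limit for the 1D gas}

To prove Eq.~(\ref{eq.LL}) we use $1-12\varphi\le\omega^2/60$ in
Eq.~(\ref{eq.spec}). This gives the known bound~\cite{Itoi}
\[
r_1\le\tfrac1{60}\av{[J,[K,J]]}
=\tfrac1{60}\,\partial_t^2\av{e^{itJ}Ke^{-itJ}}\big|_{t=0},\qquad J=i[K,N],
\]
whose right-hand side is the third frequency-moment sum rule~\cite{Puff}. The
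unitary $e^{-itJ}$ moves each atom along the flow
$y(z)=z+t\xi+t^2\xi\xi'/2+\dots$ of the vector field $\xi=\Lambda^2F'$. Let
$e_{\rm kin}$ and $e_{\rm int}$ be the kinetic and interaction energy densities.
Changing variables in the quadratic form, and using that the density is uniform,
the energy of the displaced state is
\[
\int dz\,\Big[\frac{e_{\rm kin}}{y'^2}+\frac{e_{\rm int}}{y'}
+\frac{\hbar^2n\,y''^2}{8m\,y'^4}\Big].
\]
Its second derivative at $t=0$ is
$\int dz\,[(6e_{\rm kin}+2e_{\rm int})\xi'^2+\hbar^2n\xi''^2/4m]$. A uniform
dilation gives $P=2e_{\rm kin}+e_{\rm int}$. As $e_{\rm int}\ge0$, we have
$6e_{\rm kin}+2e_{\rm int}\le3P$, and Eq.~(\ref{eq.LL}) follows.

To derive Eq.~(\ref{eq.cross}) we set $\hbar=k_B=1$ and use the standard
hydrodynamic theory of a Galilean-invariant liquid~\cite{ISG}. With
$\delta n=-\partial_zu$ and $j=\partial_\tau u$, its imaginary-time Lagrangian
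through cubic order is
\[
\frac{mj^2}{2n}+\frac{\delta n^2}{2n_1}
-\frac{m\,\delta n\,j^2}{2n^2}-\frac{n_2\,\delta n^3}{6n_1^3}.
\]
Loops and higher gradients carry additional powers of $T$ or $q$ and are
dropped. The quadratic part gives
\[
\av{\delta n_q(\tau)\delta n_{-q}(0)}=Tn_1\frac{x}{\sinh x}\cosh(xs),\qquad
x=\frac{vq}{2T},\quad s=2T\tau-1\in[-1,1].
\]
By the continuity equation, $\av{j_q(\tau)\delta n_{-q}(0)}$ follows on replacing
$\cosh(xs)$ by $iv\sinh(xs)$. Write $C_i=\cosh(x_is)$ and $Y_i=\sinh(x_is)$. First
order in the cubic terms gives
\[
S_3=T^2\prod_i\frac{x_i}{\sinh x_i}\int_{-1}^1\frac{ds}2
\Big[n_2C_1C_2C_3-\frac{n_1^2}{n}(C_1Y_2Y_3+Y_1C_2Y_3+Y_1Y_2C_3)\Big].
\]
Since $\sum_ix_i=0$, the sum in parentheses equals $1-C_1C_2C_3$, and
$4C_1C_2C_3=1+\sum_i\cosh(2x_is)$. Integrating over $s$ gives
Eq.~(\ref{eq.cross}).

\section*{Appendix C: Optimal bound on the three-body remainder}

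By translation and reflection invariance,
\begin{equation}
\rho=\frac1{12}\iint_{-L/2}^{L/2}dy\,dy'\,c(0,y,y')\,I(0,y,y'),\qquad
I(z_1,z_2,z_3)=\frac12\sum_\pm\int dz\,\Pi(z\pm z_1,z\pm z_2,z\pm z_3).
\label{eq.I}
\end{equation}
Let $D(z)=\prod_{i<j}(z_j-z_i)$. We will show that
\begin{equation}
|I|\le\tfrac14D(z)^2\int|F''|^3 .
\label{eq.Ibound}
\end{equation}
Now $c$ equals $n^3h$ plus terms supported where two points coincide, and $D$
vanishes there. Equation~(\ref{eq.Ibound}) therefore implies Eq.~(\ref{eq.rho}).

By approximation it suffices to treat a trigonometric polynomial
$F=\sum_qF_qe^{iqz}$. Equation~(\ref{eq.poly}) then gives
$I=L\sum_{q_1+q_2+q_3=0}F_{q_1}F_{q_2}F_{q_3}\,\Theta$, where
\[
\Theta=6-2\sum_a\sum_{i<j}\cos\big[q_a(z_i-z_j)\big]
+2\sum_{\pi}\cos\Big(\sum_aq_az_{\pi(a)}\Big)
\]
and $\pi$ runs over the six permutations. Choose real $k_a$ with $q_1=k_2-k_3$,
$q_2=k_3-k_1$ and $q_3=k_1-k_2$. Then $\Theta$ is a squared Slater determinant,
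\[
\Theta=\big|\det(e^{ik_az_j})_{a,j=1}^3\big|^2 .
\]
Indeed, the square is a sum over $36$ pairs of permutations. The $6$ equal pairs
give the first term of $\Theta$, the $18$ pairs that differ by a transposition
give the second, and the $12$ that differ by a three-cycle give the third.

Regard $k$ and $z$ as diagonal matrices. The Harish-Chandra--Itzykson--Zuber
formula~\cite{HCIZ} states that, for normalized Haar measure,
\[
\det(e^{ik_az_j})=\frac{i^3}{2}\,D(k)D(z)\int_{U(3)}dU\,e^{i\Tr(kUzU^\dagger)}.
\]
Here $D(k)^2=q_1^2q_2^2q_3^2$. Take two independent Haar matrices $U,U'$ and set
$u_a=(UzU^\dagger-U'zU'^\dagger)_{aa}$. These numbers are real and sum to zero, so
$\sum_ak_au_a=q_1u_2-q_2u_1$. With an overbar for the average over $U$ and $U'$,
\[
\Theta=\tfrac14D(z)^2\,q_1^2q_2^2q_3^2\;\overline{e^{i(q_1u_2-q_2u_1)}}.
\]
The law of $u$ does not depend on the $q_a$. We can therefore resum the Fourier
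series to get
\begin{equation}
I=-\tfrac14D(z)^2\;\overline{\int dx\,F''(x+u_2)F''(x-u_1)F''(x)}.
\label{eq.exactI}
\end{equation}
H\"older's inequality now gives Eq.~(\ref{eq.Ibound}).

To see that the constant is optimal, take the ideal 1D Bose gas with $\mu<0$ and
$L\to\infty$. Its $h$ is twice a product of three normalized one-body
correlation functions, so it is positive and decays exponentially. Dilate a
fixed smooth window. By Eq.~(\ref{eq.exactI}) and dominated convergence, the
ratio of the two sides of Eq.~(\ref{eq.rho}) tends to
$|\int F''^3|/\int|F''|^3$. This is arbitrarily close to one for $e^{-|z|}$ with
its cusp rounded over a sufficiently short distance.

\begin{thebibliography}{99}
\bibitem{Chalopin} T. Chalopin, I. Ferrier-Barbut, T. Lahaye, A. Browaeys, and
D. Cl\'ement, arXiv:2511.00448.
\bibitem{Esteve} J. Est\`eve \textit{et al.}, Phys. Rev. Lett. \textbf{96},
130403 (2006).
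\bibitem{Armijo} J. Armijo, T. Jacqmin, K. V. Kheruntsyan, and I. Bouchoule,
Phys. Rev. Lett. \textbf{105}, 230402 (2010); arXiv:1007.3713.
\bibitem{Klawunn} M. Klawunn, A. Recati, L. P. Pitaevskii, and S. Stringari,
Phys. Rev. A \textbf{84}, 033612 (2011).
\bibitem{Armijo12} J. Armijo, Phys. Rev. Lett. \textbf{108}, 225306 (2012).
\bibitem{Frerot} I. Fr\'erot and T. Roscilde, Phys. Rev. B \textbf{94}, 075121
(2016).
\bibitem{Harris} A. B. Harris, J. Math. Phys. \textbf{8}, 1044 (1967);
H. Falk and L. W. Bruch, Phys. Rev. \textbf{180}, 442 (1969).
\bibitem{Itoi} C. Itoi, H. Ishimori, K. Sato, and Y. Sakamoto, arXiv:2306.03489.
\bibitem{long} K. K. Kozlowski, J. M. Maillet, and N. A. Slavnov, J. Stat. Mech.
P03018 (2011); J. Pietraszewicz and P. Deuar, arXiv:1708.00031.
\bibitem{BPC} A. Bastianello, L. Piroli, and P. Calabrese, Phys. Rev. Lett.
\textbf{120}, 190601 (2018).
\bibitem{AG} M. Arzamasovs and D. M. Gangardt, Phys. Rev. Lett. \textbf{122},
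120401 (2019).
\bibitem{BAG} A. Bastianello, M. Arzamasovs, and D. M. Gangardt,
arXiv:2003.11833.
\bibitem{Berthiere} C. Berthi\`ere, B. Estienne, J.-M. St\'ephan, and
W. Witczak-Krempa, SciPost Phys. \textbf{19}, 122 (2025).
\bibitem{TamKane} P. M. Tam and C. L. Kane, arXiv:2602.16774.
\bibitem{Wigner} E. Wigner, Phys. Rev. \textbf{40}, 749 (1932); R. P. Feynman
and H. Kleinert, Phys. Rev. A \textbf{34}, 5080 (1986).
\bibitem{Yang} C. N. Yang and C. P. Yang, J. Math. Phys. \textbf{10}, 1115
(1969).
\bibitem{Vakarchuk} I. O. Vakarchuk and O. I. Hryhorchak, Ukr. J. Phys.
\textbf{60}, 1115 (2015).
\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys.
\textbf{18}, 335 (1978).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251
(1973).
\bibitem{Temam} R. Temam, \textit{Infinite-Dimensional Dynamical Systems in
Mechanics and Physics}, 2nd ed. (Springer, 1997), Chap.~V.
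\bibitem{Simon} B. Simon, \textit{Trace Ideals and Their Applications}, 2nd ed.
(AMS, 2005), Chaps.~1 and 8.
\bibitem{Puff} R. D. Puff, Phys. Rev. \textbf{137}, A406 (1965).
\bibitem{ISG} A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys.
\textbf{84}, 1253 (2012).
\bibitem{HCIZ} Harish-Chandra, Am. J. Math. \textbf{79}, 87 (1957);
C. Itzykson and J.-B. Zuber, J. Math. Phys. \textbf{21}, 411 (1980).
\end{thebibliography}

\end{document}
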